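\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\diam}{diam}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[Entropy of nonsmooth toroidal attractors]{The geometric index and the entropy of nonsmooth toroidal attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A $\mathcal C^\infty$ embedding of a solid torus into itself has entropy at least the logarithm of its geometric index, and Montealegre Mac\'ias and S\'anchez-Gabites asked whether continuity suffices. We show that the analogous statement is false in every dimension $n\ge4$. In dimension three we solve the problem for forced systems: according to a simple property of the pattern of the embedding, either the bound holds for every continuous forcing or some quasiperiodic forcing has zero entropy. The Whitehead pattern is of the second kind. For a single homeomorphism we prove the bound on any toroidal attractor whose meridional cuts can stay apart for arbitrarily long times.
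\end{abstract}

\maketitle

\section{Introduction}

Let $f$ embed the solid torus $V=\mathbb D^2\times\mathbb S^1$ in its own interior. The attractor $K=\bigcap_k f^k(V)$ may be a solenoid, a Whitehead continuum or something wilder. Part of its complexity is measured by the geometric index $N$ of $f(V)$ in $V$, the least number of times that a meridional disk must meet $f(V)$. Montealegre Mac\'ias and S\'anchez-Gabites (\cite{MS}) proved that
\begin{equation}\label{eq:bound}
h(f)\ge\log N
\end{equation}
when $f$ is $\mathcal C^\infty$, and deduced bounds on the entropy of a toroidal attractor which depend only on the set. Their proof uses Yomdin's theorem (\cite{yomdin}), and they ask in \cite[\S6.2]{MS} whether \eqref{eq:bound} holds for continuous embeddings. The published bounds for continuous maps are homological. Manning's theorem (\cite{manning}) gives \eqref{eq:bound} with the winding number in place of $N$, and Averna, Barge and S\'anchez-Gabites (\cite{ABS}) derive from it bounds in terms of $\check H^1(K;\mathbb Z)$. Neither says anything about a Whitehead continuum, for which $N=2$ and the winding number is zero.

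We determine exactly when smoothness is needed, provided that the map is allowed to depend on time. The \emph{pattern} of $f$ is the homeomorphism type of the pair $(V,f(V))$, which we always assume to be tame. A \emph{forced system} with a given pattern is a continuous map
\[F(\omega,x)=(\sigma(\omega),f_\omega(x))\]
of $\Omega\times V$, where $\Omega$ is a compact metric space and every $f_\omega$ is an embedding with that pattern. Call a pattern $(V,T)$ \emph{unlaced} if there are disjoint meridional disks $D,D'$ of $V$ such that some core of $T$ is the union of two arcs, one missing $D$ and the other missing $D'$. Otherwise call it \emph{interlaced}. The Whitehead pattern is unlaced: the two arcs are the two hooks that form the clasp. Patterns with winding number $|w|\ge2$ are interlaced, and so are the McMillan links of order at least two in \cite{GRW}, which have $w=0$.

\begin{theorem}\label{thm:forced}
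Consider a pattern of geometric index $N\ge2$.
\begin{itemize}
\item[(i)] If it is unlaced then, over any irrational rotation of the circle, there is a forced system with this pattern whose topological entropy is zero.
\item[(ii)] If it is interlaced, every forced system with this pattern has entropy at least $\log N$ in every fibre.
\end{itemize}
\end{theorem}

A system forced by a rotation is an ordinary embedding of $\mathbb S^1\times V$. Thus the question has a negative answer for the solid tori $V^n:=\mathbb T^{n-3}\times V\cong\mathbb T^{n-2}\times\mathbb D^2$ of every higher dimension.

\begin{theorem}\label{thm:high}
For each $n\ge4$ there is an isotopy class of embeddings $V^n\to\inte V^n$, of geometric index $2$, such that every $\mathcal C^\infty$ member has entropy at least $\log2$ while some member has zero entropy. The latter extends to a homeomorphism of $\mathbb R^n$.
\end{theorem}

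A single map in dimension three is much more rigid. A \emph{cut} of a toroidal set $K$ is a set $K\cap D$, where $D$ is a meridional disk of a torus in some basis of $K$. We write $d_{\mathcal N}(f;K)$ for the geometric degree of \cite{MS}; these notions are recalled in Section \ref{sec:background}.

\begin{theorem}\label{thm:gap}
Let $K$ be a toroidal attractor for a local homeomorphism $f$ of $\mathbb R^3$. Suppose that for every $M$ there are cuts $Z,Z'$ such that $f^j(Z)\cap Z'=\emptyset$ for $M$ consecutive integers $j$. Then $h(f|_K)\ge\log d_{\mathcal N}(f;K)$.
\end{theorem}

There is no restriction on the pattern or on the dimension of $K$. The hypothesis obviously holds when $f|_K$ is the identity, and then it forces $d_{\mathcal N}(f;K)=1$. This gives the ``only if'' part of the following statement. The ``if'' part is in \cite[\S6.2]{MS} and comes from \cite{BS}.

\begin{corollary}\label{cor:stationary}
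A toroidal attractor for a homeomorphism of $\mathbb R^3$ admits stationary attracting dynamics if and only if it has no prime divisors.
\end{corollary}

We do not settle the original three-dimensional question completely. It remains open for a single map whose pattern is unlaced and under which every cut meets every other cut with bounded gaps in time (Section \ref{sec:concluding}).

Several ideas come from elsewhere. The two cells behind Theorem \ref{thm:forced}.(i) are those that appear in Gabai's decomposition of the Whitehead manifold (\cite{gabai}, \cite{GRW}). We shrink them alternately, in the spirit of Bing (\cite{bing}), by successive conjugations in the manner of Anosov and Katok (\cite{AK}). Interlacing of meridional disks was introduced by Wright (\cite{wright}) and by Ancel and Starbird (\cite{AS}), and developed in \cite{KP} and \cite{GRW}. The distance between disks in Section \ref{sec:interlaced} is modelled on the fine curve graph of \cite{BHW}, and the counting of preimages there on \cite{MP}. The proof of Theorem \ref{thm:gap} produces horseshoes as in \cite{KY}, guided by the theory of piecewise monotone maps (\cite{MSz}).

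The paper is organized as follows. Section \ref{sec:background} contains definitions. In Section \ref{sec:children} we describe how a family of disjoint disks meets an inner torus. Section \ref{sec:unlaced}, which is independent of it, proves Theorems \ref{thm:forced}.(i) and \ref{thm:high}. Theorem \ref{thm:forced}.(ii) is proved in Section \ref{sec:interlaced} and Theorem \ref{thm:gap} in Section \ref{sec:attractors}. Section \ref{sec:concluding} discusses the remaining case.

\section{Some background}\label{sec:background}

\subsection{Solid tori and attractors}\label{sub:tori}
Tori and surfaces are always tame, so they may be treated as polyhedral or smooth (\cite{moise}). Before intersecting a surface with the boundaries of finitely many nested tori we make it transverse to them. This is done by an isotopy too small to spoil any disjointness or strict inequality in use.

The geometric index $N(T\subseteq V)$ of a solid torus $T\subseteq\inte V$ is the least $r$ such that some meridional disk of $V$ meets $T$ in $r$ meridional disks of $T$. It is multiplicative for nested tori (\cite{schubert}). When it is nonzero $T$ lies in no ball, so $V\setminus\inte T$ is irreducible and has incompressible boundary.

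A toroidal set is a noncellular compactum $K\subseteq\mathbb R^3$ with arbitrarily small solid torus neighbourhoods. A \emph{basis} of $K$ is a neighbourhood basis of nested solid tori with nonzero consecutive indices. Let $K$ be an attractor for a local homeomorphism $f$. We use the following facts from \cite{MS}. There are a solid torus $V$ and $r\ge1$ such that $f^r(V)\subseteq\inte V$ and the tori $f^{rm}(V)$ form a basis. For these,
\[N(f^r(V)\subseteq V)=d_{\mathcal N}(f;K)^r\qquad\text{and}\qquad h(f^r|_V)=r\,h(f|_K).\]
The geometric degree $d_{\mathcal N}(f;K)$ is a positive integer, equal to $1$ exactly when $K$ has no prime divisors.

\subsection{Plates and sectors}
A \emph{plate} of a solid torus is a properly embedded, compact, connected planar surface such that one boundary curve is a meridian and the others are trivial in the boundary torus. By capping the trivial curves in a thin collar of the boundary, disjoint plates become disjoint meridional disks.

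A plate lifts to the universal cover, where it separates the two ends. Hence disjoint plates are cyclically ordered, and two of them divide the solid torus into two parts, whose closures we call \emph{sectors}. A path \emph{crosses} a sector if some subpath runs inside it from one bounding plate to the other. It then crosses every sector which lies strictly between those two plates.

\subsection{Kneser--Haken finiteness}\label{sub:KH}
Let $W$ be a compact, orientable, irreducible $3$--manifold with incompressible boundary, triangulated with $\nu$ tetrahedra. Let $P\subseteq W$ be a two-sided, incompressible and boundary incompressible surface with no disk or sphere components. Then all but at most $6\nu$ components of $W$ cut along $P$ are interval bundles whose horizontal boundary is the part coming from $P$. This is the form in which the finiteness theorem is proved: $P$ is isotopic to a normal surface, which leaves at most six nonproduct pieces in each tetrahedron (\cite{haken}, \cite[Chapter III]{jaco}).

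\section{The children of a family of plates}\label{sec:children}

Fix a solid torus $T\subseteq\inte V$ of index $N\ge1$ and put $W=V\setminus\inte T$. A \emph{child} of a plate $S$ of $V$ is a component of $S\cap T$ which is a plate of $T$.

Let $\mathcal S=(S_1,\dots,S_k)$, $k\ge2$, be disjoint plates in cyclic order. Number their lifts to the universal cover $\widetilde V$ consecutively, so that the lifts of $S_i$ have numbers congruent to $i$ modulo $k$. Fix a lift $\widetilde T\to\widetilde V$ of the inclusion. The lifts of the children form a bi-infinite sequence in $\widetilde T$, and each is mapped into a numbered plate. The resulting sequence of integers is the \emph{word} of $\mathcal S$. Modulo $k$ it just lists the parents of the children in cyclic order.

\begin{lemma}\label{lem:reduce}
There are disjoint meridional disks $\mathcal D=(D_1,\dots,D_k)$ of $V$, in cyclic order, such that:
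\begin{itemize}
\item[(i)] each $D_i\cap T$ consists of meridional disks of $T$;
\item[(ii)] each $D_i\cap W$ is incompressible in $W$;
\item[(iii)] the word of $\mathcal D$ is obtained from that of $\mathcal S$ by deleting the lifts of some children.
\end{itemize}
\end{lemma}

We call $\mathcal D$ a \emph{reduction} of $\mathcal S$. Consecutive letters of its word differ by at most $1$, since the annulus of $\partial T$ between consecutive children lies between consecutive disks. The lemma also shows that every plate has at least $N$ children; for a single plate, add a parallel copy.

\begin{proof}
Cap the plates outside $T$. We modify the resulting disks $\mathcal D$ by three moves, each of which reduces the number of curves in $\mathcal D\cap\partial T$. For such a curve $c$ let $D_c$ be the disk that it bounds in $\mathcal D$. Call $c$ \emph{inward} if a collar of $c$ in $D_c$ lies in $T$, and \emph{outward} otherwise.
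\smallskip

{\it Move 1.} If some curve is trivial in $\partial T$, take one such curve $c$ which is innermost in $\partial T$. Replace $D_c$ with the disk that $c$ bounds in $\partial T$, and push this off $\partial T$.

When this move is not available, a curve which is innermost in $\mathcal D$ is inward, because $\partial T$ is incompressible in $W$. It is therefore a meridian of $T$, and then so are all the other curves.
\smallskip

{\it Move 2.} Suppose that all the curves are meridians and that one is outward. Then some annulus $R\subseteq\partial T$, with interior disjoint from $\mathcal D$, is bounded by an inward and an outward curve. It is properly embedded in the ball between two consecutive disks. Its boundary divides the boundary of that ball into an annulus and two disks, and the two disks lie on the same side of $R$. If the two curves were not nested in $\mathcal D$, these would be the disks that they bound in $\mathcal D$, and the curves would be both inward or both outward. So they are nested, say $D_{c'}\subseteq D_c$. Replace $D_c\setminus D_{c'}$ with $R$. The two adjacent parts of $\mathcal D$ lie on the same side of $\partial T$, and we push $R$ to that side.
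\smallskip

{\it Move 3.} If $\mathcal D\cap W$ has a compressing disk in $W$, use it to replace the subdisk of $\mathcal D$ with the same boundary.
\smallskip

When no move is available every curve is an inward meridian. Consecutive nested curves are of opposite kinds, so no two curves are nested. This gives (i) and (ii).

A move alters one disk within the ball on one side of it, so the parts that survive keep their numbers. Its effect on $\mathcal D\cap T$ is to discard components or cap a trivial curve, except when $R$ is pushed into $T$. In that case it also joins the component $Q$ just outside $c$ to the component $Q'$ just inside $c'$. Now $Q$ has a boundary meridian other than $c$, so if the new component is a plate then $Q'$ was a plate. The new component meets $Q'$, and both miss the other surviving children. Hence it takes the place of $Q'$ in the word. This proves (iii).
\end{proof}

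The next lemma says that the word behaves like a piecewise monotone map whose number of critical values does not depend on $k$.

\begin{lemma}\label{lem:blocks}
Suppose that $N\ge2$ and that $W$ can be triangulated with $\nu$ tetrahedra. Then $\mathcal S$ can be divided into at most $6\nu$ blocks of consecutive plates with the following property. For each block $I$, in one turn around $T$ the word of $\mathcal D$ has $N$ disjoint stretches which run monotonically through a lift of $I$.
\end{lemma}

\begin{proof}
Each $P_i=D_i\cap W$ is connected, incompressible and has at least three boundary curves. Since $\partial W$ consists of tori, it is boundary incompressible (\cite[Lemma 1.10]{hatcher}). By Subsection \ref{sub:KH}, for all but at most $6\nu$ indices $i$ the region between $P_i$ and $P_{i+1}$ is an interval bundle. It is a product, as its horizontal boundary is disconnected. Its vertical annuli match the curves of $D_i\cap\partial T$ bijectively with adjacent curves of $D_{i+1}\cap\partial T$. Divide $\mathcal S$ at the exceptional indices, or at any one index if there are none. The first disk of a block has at least $N$ curves, and following the annuli from each of them gives the stretches.
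\end{proof}

\begin{remark}\label{rem:strands}
Suppose that the block $I$ has at least two members, and let $Y_I\subseteq V$ be the sector which runs from its first to its last member through the others. By Lemma \ref{lem:reduce}.(iii) each stretch corresponds to a sequence of children of $\mathcal S$, and these span a sector of $T$. We call the $N$ sectors so obtained the \emph{strands} of $I$. They are pairwise disjoint and each contains a child of every member of $I$. A path which crosses a strand also crosses $Y_I$, because its lift to $\widetilde V$ joins the two extreme plates of a lift of $I$.
\end{remark}

\section{Unlaced patterns}\label{sec:unlaced}

\subsection{A model}
Consider an unlaced pattern. We may assume that $D$ and $D'$ have the form $\mathbb D^2\times\{*\}$ and that the core is smooth. Let $A$ and $B$ be the cells obtained by removing from $V$ a thin open slab around $D$ and $D'$ respectively. Enlarge the two arcs slightly so that they overlap at both ends, and parametrize a thin tube around the core so that $A$ and $B$ run along them. This gives a smooth embedding $g$ with the given pattern such that
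\[V=A\cup B,\qquad g(A)\subseteq\inte A,\qquad g(B)\subseteq\inte B.\]
The set $A\cap B$ consists of two convex slabs, each mapped into the interior of one of them. Compose $g$ with a diffeomorphism supported in $A\cap B$ which, in each slab, is a homothety of small ratio on $g(A\cap B)$. Then $g$ is a contraction on each slab. Hence every orbit in $A\cap B$ approaches, uniformly, the orbit of one of at most two periodic points.

Let $\Lambda_A$ be the set of points which have a full orbit in the closure of $V\setminus B$. It is compact, lies in every $g^m(A)$, and misses $g(B)$. Define $\Lambda_B$ symmetrically. Let $\mathcal H$ be the group of homeomorphisms of $V$ supported in $g(V)$. We prove Theorem \ref{thm:forced}.(i) in the following stronger form, where $\mathbb S^1=\mathbb R/\mathbb Z$.

\begin{theorem}\label{thm:zero}
Let $\alpha$ be irrational and let $O\subseteq\mathbb S^1$ be an open interval. There is a nullhomotopic loop $\omega\mapsto\psi_\omega$ in $\mathcal H$, equal to the identity outside $O$, such that
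$F(\omega,x)=(\omega+\alpha,\psi_\omega g(x))$
has zero entropy.
\end{theorem}

The entropy of $g$ is carried by $\Lambda_A$ and $\Lambda_B$, and a fibred conjugacy can make either of them tiny most of the time. The difficulty is to repeat this with perturbations which tend to zero. To shrink $A$ further one only has to perturb inside $A$, and we shall do so at moments when $A$ is already tiny. We state the basic step, then prove the theorem, and then prove the step. For a continuous $\phi:\mathbb S^1\to\mathcal H$ write $g^\phi_\omega=\phi_{\omega+\alpha}\,g\,\phi_\omega^{-1}$.

\begin{lemma}\label{lem:shrink}
Suppose given $\phi$, a cell $X\in\{A,B\}$, an integer $m\ge1$, a closed interval $I\subseteq\mathbb S^1$, a point $\omega_*$ and $\delta>0$. There exist $\phi'$, an integer $m'\ge m$ and a finite union $E$ of intervals of total length less than $\delta$ such that:
\begin{itemize}
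\item[(i)] $g^{\phi'}_\omega=e_\omega g^\phi_\omega$, where $e_\omega$ is supported in $\phi_{\omega+\alpha}(g^m(X))$ and is the identity unless $\omega+\alpha\in I$. The loop $e$ is nullhomotopic through loops with these two properties.
\item[(ii)] $\phi'_\omega=\phi_\omega$ outside $g^m(X)$ for every $\omega$, and $\phi'_{\omega_*}=\phi_{\omega_*}$.
\item[(iii)] $\diam\phi'_\omega(g^{m'}(X))<\delta$ for $\omega\notin E$.
\end{itemize}
\end{lemma}

\subsection{Proof of Theorem \ref{thm:zero}}
{\it The induction.} Let $X_k=A$ for odd $k$ and $X_k=B$ for even $k$. Start with $\phi^0=\Id$, $m_1=m_2=1$ and $O_{-1}=O+\alpha$. Choose an open interval $O_0\subseteq O_{-1}$ and points $\omega_1\in O_{-1}\setminus\overline{O_0}$ and $\omega_2\in O_0$.

Before step $k\ge1$ we have $\phi^{k-1}$, integers $m_k,m_{k+1}$, and points $\omega_k\in O_{k-2}\setminus\overline{O_{k-1}}$ and $\omega_{k+1}\in O_{k-1}$. Choose a closed interval $I_k\subseteq O_{k-2}\setminus O_{k-1}$ around $\omega_k$, and an open interval $O_k\subseteq O_{k-1}$ whose closure misses $\omega_{k+1}$. They are required to be short enough for \eqref{eq:funnel} and \eqref{eq:short} below. Apply Lemma \ref{lem:shrink} to $\phi^{k-1}$, $X_k$, $m_k$, $I_k$, the point $\omega_*=\omega_{k+1}$ and some $\delta_k<\min\{|O_k|,1/(k+1)\}$. Call the outcome $\phi^k$, $m_{k+2}$, $E_k$ and $e^k$. Finally choose $\omega_{k+2}\in O_k\setminus E_k$.

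For $k\ge3$ we have $\phi^{k-1}_{\omega_k}=\phi^{k-2}_{\omega_k}$ and $\omega_k\notin E_{k-2}$. Thus $I_k$ can be taken so short that
\begin{equation}\label{eq:funnel}
\diam\phi^{k-1}_\omega(g^{m_k}(X_k))<\delta_{k-2}\qquad\text{for all }\omega\in I_k.
\end{equation}
The intervals $I_k$ are pairwise disjoint. Put $\psi_\omega=e^k_\omega$ if $\omega+\alpha\in I_k$, and $\psi_\omega=\Id$ if $\omega+\alpha$ lies in no $I_k$. By \eqref{eq:funnel} the loops $e^k$ and their nullhomotopies tend uniformly to the identity, so $\psi$ is continuous and nullhomotopic. Moreover
\begin{equation}\label{eq:agree}
\psi_\omega g=g^{\phi^k}_\omega\qquad\text{unless }\omega+\alpha\in I_{k+1}\cup I_{k+2}\cup O_{k+1}.
\end{equation}
\smallskip

{\it Counting orbits at step $k\ge2$.} Step $k$ does not alter $\phi^{k-1}_\omega$ on $\Lambda_{X_{k-1}}$, since this set misses $g(X_k)$. Hence for $\omega\notin E_{k-1}\cup E_k$ both $\phi^k_\omega(\Lambda_A)$ and $\phi^k_\omega(\Lambda_B)$ have diameter less than $1/k$. Choose $\eta>0$ such that every $\phi^k_\omega$ sends $\eta$--close points to $(1/k)$--close points.

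An orbit $g^t(x)$ stays outside $B$, or stays outside $A$, until it enters $A\cap B$ at some time $\tau\le\infty$. From then on it stays in $A\cap B$. By compactness there is an $L$, independent of $x$, with the following two properties. For $L\le t<\tau-L$ the orbit is $\eta$--close to $\Lambda_A$ in the first case and to $\Lambda_B$ in the second. For $t\ge\tau+L$ it is $\eta$--close to $g^t(q)$, where $q$ is one of the periodic points in $A\cap B$.

The orbits of the system $g^{\phi^k}$ have the form $\phi^k_{\omega+t\alpha}(g^t(x))$. Consider them for $0\le t<n$, and sort them according to the case, the value of $\min\{\tau,n\}$ and the point $q$. There are at most $4(n+1)$ classes. Two orbits in the same class are $(3/k)$--close, except at $3L$ prescribed times and at the times when $\omega+t\alpha\in E_{k-1}\cup E_k$. This set has length less than $2/k$. By equidistribution we may fix $n=n_k$ so large that, for every $\omega$, there are at most $3n_k/k$ exceptional times, and also $4(n_k+1)\le e^{n_k/k}$.

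Suppose that $\epsilon\ge3/k$ and that $V$ is covered by $c(\epsilon)$ sets of diameter at most $\epsilon$. Then every fibre is covered by at most
\begin{equation}\label{eq:count}
e^{n_k/k}\,c(\epsilon)^{3n_k/k}
\end{equation}
sets which keep diameter at most $\epsilon$ during $n_k$ steps of $g^{\phi^k}$. The number $n_k$ is known before step $k+1$, so we may require
\begin{equation}\label{eq:short}
|I_j|,\ |O_j|<\frac1{3kn_k}\qquad\text{for all }j>k.
\end{equation}
\smallskip

{\it The entropy of the limit.} Fix $\epsilon$ and a fibre, let $k\ge3/\epsilon$, and divide time into windows of length $n_k$. By \eqref{eq:agree} and \eqref{eq:short}, the asymptotic proportion of windows in which $F$ differs from $g^{\phi^k}$ is at most $1/k$. In these windows we use the trivial bound $c(\epsilon)^{n_k}$, and in the others we use \eqref{eq:count}. The entropy of the fibre at scale $\epsilon$ is therefore at most $(1+4\log c(\epsilon))/k$. Letting $k\to\infty$ shows that every fibre has zero entropy. So does the rotation, and Bowen's inequality (\cite[Theorem 17]{bowen}) gives $h(F)=0$. \qed

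\begin{proof}[Proof of Lemma \ref{lem:shrink}]
For $H\in\mathcal H$ let $g_*H$ be $gHg^{-1}$, extended by the identity outside $g(V)$. The first return time $r$ of the rotation to $I$ is piecewise constant, and bounded by some $\bar r$. Every $\omega$ can be written uniquely as $\omega_0+j\alpha$ with $\omega_0\in I$ and $0\le j<r(\omega_0)$.

The set $g^{m+1}(X)$ lies in the interior of the cell $g^m(X)$. Hence there is an isotopy $H_s$, $s\in[0,1]$, supported in $g^m(X)$, such that $H_0=\Id$ and
\[\diam\phi_\omega g^jH_1(g^{m+1}(X))<\delta\qquad\text{for all $\omega$ and $0\le j<\bar r$.}\]
Consider the finite set formed by the endpoints of $I$, the discontinuities of $r$ and the point $\omega_0$ that corresponds to $\omega_*$. Let $s:I\to[0,1]$ be continuous, equal to $0$ near this set and equal to $1$ outside a small neighbourhood of it. Define
\[\kappa_{\omega_0+j\alpha}=g_*^jH_{s(\omega_0)},\qquad\phi'_\omega=\phi_\omega\kappa_\omega.\]
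Then $\kappa$ is continuous and supported in $g^m(X)$, and (ii) holds.

We have $g^{\phi'}_\omega=e_\omega g^\phi_\omega$ with
\[e_\omega=\phi_{\omega+\alpha}\,\kappa_{\omega+\alpha}\,(g_*\kappa_\omega)^{-1}\,\phi_{\omega+\alpha}^{-1}.\]
Since $\kappa_{\omega+\alpha}=g_*\kappa_\omega$ unless $\omega+\alpha\in I$, the loop $e$ has the two properties in (i). Replacing $s$ with $ts$, $0\le t\le1$, gives the nullhomotopy. Finally let $m'=m+\bar r$. If $s(\omega_0)=1$ then $\kappa_\omega(g^{m'}(X))\subseteq g^jH_1(g^{m+1}(X))$. The remaining $\omega$ lie in finitely many intervals whose total length is as small as we wish. This gives (iii).
\end{proof}

\begin{remark}
All the choices can be made smoothly. Then every fibre map is $\mathcal C^\infty$, and $F$ is $\mathcal C^\infty$ away from the single fibre at which the perturbations accumulate.
\end{remark}

\subsection{Higher dimensions}
Now let $g$ be the model for the Whitehead pattern, and let $\gamma$ be the core of $V$. The following fact is well known.

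\begin{lemma}\label{lem:singular}
Let $u:\mathbb D^2\to V$ send $\partial\mathbb D^2$ to a nonzero multiple of the meridian in $\partial V$. Then $u^{-1}(g^k(\gamma))$ has at least $2^k$ points.
\end{lemma}

\begin{proof}
This is clear for $k=0$. For $k\ge1$ put $T=g(V)$ and perturb $u$ near $\partial T$ to make it transverse. Remove the curves of $u^{-1}(\partial T)$ whose images are nullhomotopic in $\partial T$, by redefining $u$ on the disks that they bound. This adds no preimages of $g^k(\gamma)$. The manifold $V\setminus\inte T$ is the exterior of the Whitehead link, which is hyperbolic (\cite[Chapter 3]{thurston}). So its boundary is incompressible, and no essential loop in one boundary torus is homotopic into the other. It follows that there are at least two outermost curves, and hence at least two innermost ones. The latter bound disjoint disks which are mapped into $T$ with essential boundary. Apply the inductive hypothesis to each.
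\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:high}]
Consider the embeddings $G=H\circ(\Id\times g)$ of $V^n=\mathbb T^{n-3}\times V$, where $H$ is a homeomorphism isotopic to the identity relative to the boundary. Then $G^k=H_k\circ(\Id\times g^k)$, where $H_k$ is the identity on the boundary. Let $C=\mathbb T^{n-3}\times\gamma$ be the core torus and $\Delta$ a meridional disk of $V^n$. Lemma \ref{lem:singular}, applied to the projection of $H_k^{-1}(\Delta)$ to $V$, shows that $\Delta$ meets $G^k(C)$ in at least $2^k$ points. For $k=1$ the value $2$ is attained, so the geometric index is $2$.

If $G$ is $\mathcal C^\infty$, the projection of $G^k(C)$ to $\mathbb T^{n-2}$ covers every point at least $2^k$ times. Thus the volume of $G^k(C)$ is at least $2^k$, and Yomdin's theorem gives $h(G)\ge\log2$.

For the example, let $\omega$ be the first coordinate of $\mathbb T^{n-3}$, and leave the other coordinates fixed. Choose a function $\chi$ supported in $\inte V$ and equal to $1$ on $g(V)$. With $\psi$ as in Theorem \ref{thm:zero}, let $H$ be the composition of $(\omega,x)\mapsto(\omega,\psi_\omega(x))$ followed by $(\omega,x)\mapsto(\omega+\chi(x)\alpha,x)$. Both are isotopic to the identity relative to the boundary, and $G=F\times\Id$ has zero entropy.

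Finally, place $V$ unknotted in $\mathbb R^3$. The Whitehead curve is unknotted, so the tube in the model can be framed in such a way that $g$ extends to a compactly supported homeomorphism of $\mathbb R^3$. Then $G$ extends to a compactly supported homeomorphism of $\mathbb T^{n-3}\times\mathbb R^3$, which embeds in $\mathbb R^n$ as an open set.
\end{proof}

\section{Interlaced patterns}\label{sec:interlaced}

In this section we prove Theorem \ref{thm:forced}.(ii). Fix a forced system with an interlaced pattern and a point $\omega\in\Omega$, and write $f_t=f_{\sigma^t(\omega)}$. Let $S$ be a plate of $V$, regarded at time $t+n$. Its \emph{descendants of generation $n$} are the preimages under $f_{t+n-1}\circ\dots\circ f_t$ of its children in the image of this embedding. They are plates of $V$ at time $t$, and a descendant of a descendant is a descendant.

Let $V_0\subseteq\inte V$ be a concentric solid torus whose interior contains every $f_{\omega'}(V)$, $\omega'\in\Omega$. Two plates are \emph{adjacent} if they do not meet in $V_0$. The \emph{distance} between two plates is the least length of a chain of adjacent plates joining them. It is finite: capping does not change a plate in $V_0$, any two meridional disks are isotopic, and sufficiently close disks are disjoint from a common one. A chain can always be lengthened by inserting a parallel copy of one of its members.

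\begin{lemma}\label{lem:halve}
Consider descendants of generation $1$.
\begin{itemize}
\item[(i)] If $S$ and $S'$ are adjacent, the descendants of $S'$ do not all lie in one component of the complement of the descendants of $S$.
\item[(ii)] If $S$ and $S'$ are at distance at most $2l$, every descendant of $S$ is joined to some descendant of $S'$ by a chain of length $l$ whose consecutive members are disjoint.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The children of $S$ and $S'$ in $V_0$ are disjoint, and replacing $V$ with $V_0$ does not change the pattern. So we may assume that $S$ and $S'$ are disjoint. If the claim failed, it would also fail for their reduction $(D,D')$. A core of the inner torus which meets each child of $D$ and $D'$ once would then be the union of an arc missing $D$ and an arc missing $D'$. The pattern would be unlaced.

(ii) Take a chain $S=S_0,\dots,S_{2l}=S'$. A descendant of $S_{2j}$ lies in one component of the complement of the descendants of $S_{2j+1}$. By (i), $S_{2j+2}$ has a descendant in another component. Choose these successively.
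\end{proof}

\begin{lemma}\label{lem:growth}
There is a constant $c>0$, depending only on the pattern, with the following property. For any two disjoint plates and any $j$, each has $k\ge cN^j$ descendants of generation $j$ such that the two families alternate in the cyclic order.
\end{lemma}

\begin{proof}
Suppose that in some generation we have $2k$ descendants, coloured alternately red and blue. Consider the word of their reduction modulo $2k$, as a cyclic word. Consecutive letters are equal or neighbours, so every change of letter is a change of colour. By Lemma \ref{lem:halve}.(i), applied to the reduced disks, each letter occurs in at least two maximal constant stretches. Hence there are at least $4k$ changes. By Lemma \ref{lem:blocks} there are also at least $N(2k-6\nu)$ changes. Thus we obtain numbers $k_j$ with $k_0=1$ and
\[k_{j+1}\ge\max\{2k_j,\ N(k_j-3\nu)\}.\]
The first inequality makes $k_j$ exceed $6\nu$ after a bounded number of steps. The second gives $k_{j+1}-6\nu\ge N(k_j-6\nu)$.
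\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:forced}.(ii)]
Fix disjoint meridional disks $D$ and $D'$. Each $f_{\omega'}$ maps some plate off $D$, namely the preimage of a child of $D'$. This condition is open in $\omega'$, so finitely many plates serve for all of $\Omega$. Every descendant of $D$ of generation $1$ is disjoint from one of them. It is therefore within a fixed distance $L$ of $D$.

Let $\mathcal P$ be the set of plates at distance at most $2L+2$ from $D$, and let $S\in\mathcal P$. By Lemma \ref{lem:halve}.(ii) its descendants of generation $1$ are within $(L+1)+L$ of $D$. Inductively, $S$ has a descendant within $2L+1$ of $D$ in every generation. The other descendants of that generation are disjoint from this one. Hence all descendants of $S$ belong to $\mathcal P$.

Fix $m$ with $2^m\ge2L+2$. Applying Lemma \ref{lem:halve}.(ii) $m$ times we find disjoint descendants $S_1$ of $S$ and $D_1$ of $D$. Let $D_1'$ be any descendant of $D'$ of the same generation; it is disjoint from $D_1$. By Lemma \ref{lem:halve}.(i), in the next generation there are four disjoint plates
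\[S_2,\quad D_2,\quad D_2',\quad \widehat D_2\]
in this cyclic order, which descend from $S$, $D$, $D'$ and $D$ respectively.

Reduce these four plates with respect to the torus which lies $j$ generations deeper. By Lemma \ref{lem:growth}, applied to the first and third reduced disks, the word contains $k\ge cN^j$ alternating occurrences of each of the corresponding letters. Since the word moves in unit steps, between any two of these occurrences with different letters there is a letter of $D_2$ or $\widehat D_2$. By Lemma \ref{lem:reduce}.(iii), $S$ therefore has $k$ descendants of generation $n=m+1+j$ such that any path joining two of them meets descendants of both $D$ and $D'$. The image of such a path after $n$ steps joins $D$ to $D'$. The compositions of $n$ fibre maps are equicontinuous, so these $k$ descendants are at least $\epsilon$ apart, where $\epsilon>0$ depends on $n$ but not on $S$ or on the time.

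Start from one plate of $\mathcal P$ at time $ln$ and repeat this $l$ times. Choosing a point on each of the resulting plates gives at least $(cN^j)^l$ points in the fibre of $\omega$ which are $(ln,\epsilon)$--separated. The entropy of the fibre is thus at least $\log(cN^j)/(m+1+j)$. Let $j\to\infty$.
\end{proof}

\section{The entropy of toroidal attractors}\label{sec:attractors}

We now prove Theorem \ref{thm:gap}. We may assume that the degree is at least $2$. The hypothesis passes to powers of $f$. By Subsection \ref{sub:tori} we may therefore suppose that $f(V)\subseteq\inte V$ and that the tori $T_m=f^m(V)$ form a basis of $K$. We must show that $h(f|_V)\ge\log N$, where $N=N(T_1\subseteq V)\ge2$.

The plan is to build a function which is almost invariant but differs greatly on two cuts. Plates on which it is almost constant have preimages of the same kind, and so Lemma \ref{lem:blocks} can be compared with itself. The following lemma provides the first plates. We prove it after the theorem.

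\begin{lemma}\label{lem:surface}
Let $\Sigma$ be a compact orientable surface properly embedded in $V$. There is an $m$, depending only on the topology of $\Sigma$, such that if $\Sigma\cap\partial T_j$ contains a meridian for each $j=1,\dots,m$, then some component of $\Sigma\cap T_m$ is a plate of $T_m$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Fix $n$. The manifold $V\setminus\inte T_n$ consists of $n$ copies of $V\setminus\inte T_1$, always glued by the same homeomorphism. Hence it has a triangulation with $\nu n$ tetrahedra, where $\nu$ does not depend on $n$. This remains true if $V$ is replaced with any $T_m$, which does not change the entropy either. Put
\[p=6\nu n,\qquad R_i=(3p)^{p+1-i}\ \ (0\le i\le p),\qquad L=6np+3,\qquad M=(pR_0+1)L.\]
\smallskip

{\it Step 1: an almost invariant function.} The image of a cut under a power of $f$ contains a cut. So there are cuts $Z,Z'$ with $f^j(Z)\cap Z'=\emptyset$ for $|j|\le M$. Choose a continuous $\varphi:K\to[0,1]$ which is $0$ on $\bigcup_{0\le j<M}f^j(Z)$ and $1$ on $\bigcup_{0\le j<M}f^j(Z')$, and let $y=\sum_{0\le j<M}\varphi\circ f^j$. Then $y=0$ on $Z$, $y=M$ on $Z'$, and $|y\circ f-y|\le1$.

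Extend $y$ continuously to $V$. For large $m$ the disks which define $Z$ and $Z'$ have children in $T_m$, and these lie close to $Z$ and $Z'$. Replace $V$ with such a $T_m$ and $y$ with a piecewise linear approximation. Then
\begin{equation}\label{eq:almost}
|y\circ f-y|<2\quad\text{on }V,
\end{equation}
and there are plates $S^-$ and $S^+$ on which $y<1$ and $y>M-1$ respectively.

For $s=1,\dots,pR_0$ let $\Sigma_s$ be a level surface of $y$ at a generic value close to $sL$. It separates $S^-$ from $S^+$. Both plates meet every $\partial T_j$ in meridians, and trivial curves cannot separate two meridians. So $\Sigma_s\cap\partial T_j$ contains an essential curve, which is disjoint from a meridian and hence is a meridian. Apply Lemma \ref{lem:surface} and replace $V$ again with a deeper torus. Now \eqref{eq:almost} still holds, and for each $s$ there is a plate of $V$ on which $|y-sL|<1$.
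\smallskip

{\it Step 2: a finite family of plates.} For $0\le i\le p$, say that a plate has \emph{label} $s\in\{1,\dots,pR_0\}$ and \emph{age} at most $i$ if $|y-sL|<2ni+1$ on it. Notice that $2np+1=L/3$. By \eqref{eq:almost}, if $S$ has age at most $i<p$ and $f^n(P)\subseteq S$, then the plate $P$ has the same label and age at most $i+1$.

A \emph{wall} is a component of one of the open sets $\{|y-sL|<L/2\}$. The walls are pairwise disjoint. Only finitely many of them meet the compact sets $\{|y-sL|\le L/3\}$, so only finitely many contain plates of age at most $p$. In each of these choose a plate of least age, which we call the \emph{representative} of all the plates in that wall. Let $\mathcal S$ be the family of representatives. Apply Lemma \ref{lem:blocks} to $\mathcal S$ and $T_n$, whose index is $N^n$. We obtain at most $p$ blocks.

Let $\mathcal B_i$ be the set of blocks whose members of age at most $i$ carry at least $R_i$ different labels. All $pR_0$ labels occur with age $0$, so $\mathcal B_0\ne\emptyset$. Since $\mathcal B_0\subseteq\mathcal B_1\subseteq\dots\subseteq\mathcal B_p$, there is an $i<p$ such that
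\begin{equation}\label{eq:stable}
\mathcal B_i=\mathcal B_{i+1}=:\mathcal B.
\end{equation}
For $I\in\mathcal B$ pull back its $N^n$ strands (Remark \ref{rem:strands}) by $f^n$. This gives disjoint sectors of $V$, which we call the \emph{branches} of $I$. The image under $f^n$ of a path which crosses a branch of $I$ crosses $Y_I$.
\smallskip

{\it Claim.} For every $I\in\mathcal B$ there is $J\in\mathcal B$ such that at least $N^n/p-2$ branches of $I$ lie strictly inside $Y_J$.

{\it Proof of claim.} A branch of $I$ contains plates of age at most $i+1$ with $R_i$ different labels. Their representatives also have different labels and age at most $i+1$. By \eqref{eq:stable}, fewer than $pR_{i+1}$ of these representatives belong to blocks outside $\mathcal B$. At most $2p$ are the first or last member of a block. Since $R_i\ge pR_{i+1}+2p$, the branch contains a plate whose representative is an intermediate member of some $J\in\mathcal B$. The wall of this plate is connected and misses the extreme members of $J$. Hence the plate lies strictly inside $Y_J$.

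The same $J$ occurs for $q\ge N^n/p$ branches. Order the corresponding plates $P_1,\dots,P_q$ along $Y_J$. For $1<j<q$ the branch which contains $P_j$ is connected and misses $P_{j-1}$ and $P_{j+1}$. It therefore lies between them. $_{\blacksquare}$
\smallskip

{\it Step 3: a horseshoe.} The assignment $I\mapsto J$ is a self-map of the finite set $\mathcal B$, so it has a cycle. Thus there is a periodic sequence $I_0,I_1,\dots$ in $\mathcal B$ such that $Y_{I_l}$ contains at least $N^n/p-2$ branches of $I_{l+1}$. A path which crosses $Y_{I_l}$ has a subpath in each of these branches whose image under $f^n$ crosses $Y_{I_{l+1}}$. Hence every finite sequence of choices of branches is followed by an orbit of $f^n$. The branches of a block are disjoint compact sets and there are finitely many blocks, so different sequences give uniformly separated orbits. For large $n$ we get
\[h(f|_V)\ge\frac1n\log\Big(\frac{N^n}{6\nu n}-2\Big).\]
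The right hand side tends to $\log N$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:surface}]
Compress $\Sigma$ along the disks which the trivial curves bound in the tori $\partial T_j$, innermost first. We obtain a surface $\Sigma'$ which meets $\partial T_1,\dots,\partial T_m$ only in meridians, and meets each of them. The total genus and the number of boundary curves have not increased. Hence, if $m$ is large in terms of $\Sigma$, either one of these meridians bounds a disk in $\Sigma'$, or none does and two of them, on different tori, cobound an annulus in $\Sigma'$.

In the second case all the meridians in the annulus are parallel to its boundary. So a subannulus joins some $\partial T_j$ to $\partial T_{j+1}$ inside $T_j\setminus\inte T_{j+1}$. Adding a meridional disk of $T_{j+1}$ shows that $N\le1$, a contradiction.

In the first case take an innermost disk. The regions between consecutive tori have incompressible boundary, so it is a meridional disk of $T_m$. It was obtained by capping trivial curves of a component of $\Sigma\cap T_m$, and this component is a plate.
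\end{proof}

The hypothesis of Theorem \ref{thm:gap} is easy to check in several situations.

\begin{corollary}\label{cor:cases}
Let $K$ be a toroidal attractor for a local homeomorphism $f$. Then $h(f|_K)\ge\log d_{\mathcal N}(f;K)$ in each of the following cases:
\begin{itemize}
\item[(i)] the forward or the backward images of some cut eventually miss some cut;
\item[(ii)] some cut is totally disconnected;
\item[(iii)] for some $V$ and $r$ as in Subsection \ref{sub:tori}, the embedding $f^r|_V$ has winding number $1$ and all points of $K$ have the same rotation number.
\end{itemize}
\end{corollary}

\begin{proof}
Case (i) is immediate.

(ii) Let $Z$ be the cut. Each $f^j(Z)$ is a totally disconnected compactum in a tame surface. Make a meridional disk transverse to that surface. A small isotopy of the surface, extended across a collar, pushes the curves of intersection off $f^j(Z)$. Doing this successively for $j=1,\dots,M$ gives the cut $Z'$.

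(iii) We may assume that $r=1$ and $N\ge2$. Let $\theta$ be the angular coordinate on $\widetilde V$, let $\tilde f$ be a lift of $f$, and let $\rho$ be the rotation number. Every invariant measure has rotation number $\rho$, so $(\theta\circ\tilde f^k-\theta)/k\to\rho$ uniformly. The average $\frac1k\sum_{0\le j<k}\theta\circ\tilde f^j$ descends to a map $u:V\to\mathbb S^1$ homotopic to the projection, and $u\circ f-u-\rho$ is as small as we wish. Take $u$ piecewise linear. As the winding number is $1$, its generic level surfaces meet every $\partial T_j$ in meridians. By Lemma \ref{lem:surface} they contain cuts. Given $M$, choose $a\notin\{\rho,2\rho,\dots,M\rho\}$ and then $k$ large. Cuts $Z$ and $Z'$ at levels close to $0$ and $a$ satisfy $f^j(Z)\cap Z'=\emptyset$ for $1\le j\le M$.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

\subsection{} The arguments of Manning and Yomdin apply equally well to forced systems. Theorem \ref{thm:forced}.(i) shows that no argument with this feature can prove \eqref{eq:bound} for continuous Whitehead embeddings. In the proof of Theorem \ref{thm:gap} the absence of forcing is used in \eqref{eq:stable}, which compares a family of blocks with itself. With forcing there would be a different family at each time, and the number of labels could decrease at every step.

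\subsection{} Suppose that a toroidal attractor satisfies $h(f|_K)<\log d_{\mathcal N}(f;K)$. By Theorem \ref{thm:forced}.(ii), with $\Omega$ a point, all its patterns $(V,f^r(V))$ are unlaced. By Theorem \ref{thm:gap} there is an $M$ such that, for any two cuts $Z$ and $Z'$, every $M$ consecutive integers include a $j$ with $f^j(Z)\cap Z'\ne\emptyset$. The same $M$ works for cuts by disks of arbitrarily deep tori. We have neither constructed nor excluded this behaviour.
\smallskip

{\it Question. Does every toroidal attractor of geometric degree at least $2$ satisfy the hypothesis of Theorem \ref{thm:gap}?}
\smallskip

An affirmative answer would prove \eqref{eq:bound} for every continuous embedding with tame image in dimension three. By Theorem \ref{thm:high}, such a result would have no analogue in higher dimensions.

\end{document}
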